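\documentclass[pra,twocolumn,tightenlines,nofootinbib]{revtex4}
\usepackage{bm,amsmath}

\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\tref}[1]{Table~\ref{#1}}

\begin{document}

\title{Binding energy and fission of a nucleus of arbitrary shape\\ bound to a heavy charged particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a particle $\chi^-$ of charge $-qe$ bound to a nucleus of unrestricted shape.
We prove that a deformation which lowers the Coulomb energy of the nucleus by $\delta E_C$ raises the ground state energy of the particle by at least $\kappa q\,\delta E_C/Z$.
The best constant $\kappa$ is found for every particle mass and every nonincreasing profile of the nuclear charge.
For a sharp surface it equals the probability $w$ of finding the particle inside the spherical nucleus.
A corresponding bound holds for the tunneling action of every fission path, without the adiabatic approximation.
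In the liquid drop model the bound state is therefore at least as stable as a bare nucleus with the fissility $x$ reduced to $x(1-qw/Z)$.
For ellipsoids we obtain the binding energy with an explicit, exponentially small error.
\end{abstract}

\maketitle

%================================================================
\section{Introduction}
\label{sec_I}
%================================================================
Several models of dark matter contain a long-lived heavy particle $\chi^-$ with a negative electric charge.
It can be captured by a nucleus, and the bound state $N\chi^-$ offers a way to detect it~\cite{CahGla81,PosRit08,Kus17}.
A heavy nucleus holds the particle near its center, where the potential is that of an oscillator~\cite{CahGla81}.

Flambaum, McManus, and Porsev~\cite{FMP} used this picture to calculate the binding energies and to estimate the effect on fission.
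They placed the particle at rest at the center of two prolate spheroids, representing the ground state and the top of the barrier.
The barrier was found to grow by $0.019\,Z\alpha/R$, which suppresses tunneling by two or three orders of magnitude.
This estimate leaves two questions open.
A fissioning nucleus can form a neck or become asymmetric, and it may choose a path on which the particle hinders it less.
Also, the particle need not follow the shape adiabatically, since its frequency, about $0.25$~MeV, is below the barrier frequency of $0.5$--$1$~MeV.

Related effects are known for muons~\cite{Whe49,ZarNov61,LeaMol75,Han92}, atomic electrons~\cite{DzuFla08}, and clouds of heavy particles~\cite{Gan19}.
These calculations also use particular families of shapes.
Arbitrary shapes have been treated for a uniform drop in the field of a \emph{fixed classical} charge~\cite{LuOtt15,DHL26}.
Deng, Hu, and Luo~\cite{DHL26} recently found the exact limits of stability of that model.
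Their Eq.~(2.2), which builds on Lu and Otto~\cite{LuOtt15}, gives $\delta E\geq q\,\delta E_C/Z$.
Here $\delta E$ is the binding energy lost on deformation and $\delta E_C$ is the decrease of the Coulomb energy of the drop.
We shall see that this inequality fails for a particle of any finite mass.
For such a particle the standard rearrangement inequalities~\cite{LieLos01} give only $\delta E\geq0$.

We derive the optimal inequality for a quantum particle.
It holds for any mass and for sharp or diffuse surfaces, and it contains the classical inequality as the limit of infinite mass.
To our knowledge it is new.
It leads to a bound on the tunneling action which answers both questions above.

Section~\ref{sec_BE} contains the proof of the inequality and the binding energy for ellipsoids.
Tunneling is treated in Sec.~\ref{sec_TP}, and numerical values and conclusions are given in Sec.~\ref{sec_RD}.
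We set $\hbar=c=1$ and $e^2=\alpha$.

%================================================================
\section{Binding energy}
\label{sec_BE}
%================================================================
We write the nuclear charge density as $Ze\rho({\bf r})$.
For the spherical nucleus $\rho=\rho_*(r)$ is any bounded, nonincreasing function with unit integral.
Let $Q_*(r)$ be the fraction of its charge inside the radius $r$.

We call a density $\rho\geq0$ \emph{admissible} if, for each $r$, no region of volume $4\pi r^3/3$ contains a fraction of the charge $Ze$ greater than $Q_*(r)$.
This includes all volume-conserving deformations of $\rho_*$, with any necks, holes, or fragments.
It also allows dilution and removal of charge to infinity.

The potential and the Coulomb energy $E_C=Z^2\alpha D$ of the nucleus are given by
\begin{equation}
\phi({\bf r})=\int\frac{\rho({\bf r}')\,d^3r'}{|{\bf r}-{\bf r}'|},\qquad
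D=\frac{1}{8\pi}\int|\nabla\phi|^2d^3r .
\end{equation}
The particle has the Hamiltonian
\begin{equation}
h=-\frac{\nabla^2}{2M}-\gamma\,\phi({\bf r}),\qquad \gamma\equiv qZ\alpha ,
\end{equation}
where $M$ is the reduced mass. We denote its lowest energy by $E[\rho]$.

For the spherical nucleus we write $\phi_*$, $D_*$, and $E_0$.
Its ground state is $\psi_0$, and $N_0(r)$ is the probability of finding the particle inside the radius $r$.
The changes caused by a deformation are
\begin{equation}
\delta E=E[\rho]-E_0,\qquad \delta E_C=Z^2\alpha\,(D_*-D).
\end{equation}
The Riesz rearrangement inequality~\cite{LieLos01} gives $\delta E_C\geq0$.

Our main result is that, \emph{for every $M$ and every admissible density},
\begin{equation}
\frac{\kappa q}{Z}\,\delta E_C\;\leq\;\delta E\;\leq\;\gamma\left[\phi_*(0)-\max\phi\right],
\label{main}
\end{equation}
\emph{where}
\begin{equation}
\kappa=\inf_{r>0}\frac{N_0(r)}{Q_*(r)} ,
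\label{kappa}
\end{equation}
\emph{and that $\kappa$ cannot be replaced by any larger number.}

The function $\psi_0$ is positive, spherical, and nonincreasing, because the ground state is unique and rearrangement does not raise its energy.
Hence $N_0/r^3$ is nonincreasing, as is $Q_*/r^3$.
Both $N_0$ and $Q_*$ thus lie between positive multiples of $\min(r^3/R^3,1)$, where $R$ is any fixed length, and so $0<\kappa\leq1$.
For a uniform sphere of radius $R$ we have $Q_*=\min(r^3/R^3,1)$.
The infimum is then reached at the surface:
\begin{equation}
\kappa=w\equiv N_0(R).
\label{w}
\end{equation}

% --------------------------------
\subsection{Reduction to a spherical problem}
% --------------------------------
The lower bound in \eref{main} is equivalent to the statement that
\begin{equation}
\langle\psi|h|\psi\rangle+\kappa\gamma D\geq E_0+\kappa\gamma D_*
\label{goal}
\end{equation}
for all normalized $\psi$.
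Symmetrizing the charge does not prove this, since it lowers the first term but raises the second.
We symmetrize the potential instead, which lowers both.

For a nonnegative function $f$, let $f^\#$ be the spherical nonincreasing function whose regions $f^\#>t$ have the same volumes as the regions $f>t$.
We use the P\'olya--Szeg\H{o} and Hardy--Littlewood inequalities~\cite{LieLos01},
\begin{equation}
\int|\nabla f^\#|^2\leq\int|\nabla f|^2,\qquad \int f^\#g^\#\geq\int fg .
\label{rearr}
\end{equation}
The potential $\phi$ is Lipschitz continuous and vanishes at infinity. The same is then true of $\phi^\#$, and we can write
\begin{equation}
\phi^\#(r)=\int_r^\infty\frac{Q(s)}{s^2}\,ds,\qquad Q\geq0 .
\label{field}
\end{equation}
We refer to such a potential as the field of $Q$, whether or not $Q$ is monotonic.

Talenti's estimate~\cite{Tal76} states that $Q(r)$ does not exceed the largest charge that $\rho$ places in a volume $4\pi r^3/3$. Therefore
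\begin{equation}
0\leq Q(r)\leq Q_*(r).
\label{talenti}
\end{equation}
Let us recall the reason. On the equipotential surface enclosing this volume,
\[
\oint|\nabla\phi|\,dS\leq4\pi Q_*(r),\qquad
\oint\frac{dS}{|\nabla\phi|}=\frac{4\pi r^4}{Q(r)} .
\]
By the Schwarz and isoperimetric inequalities, the product of the two integrals is at least $(4\pi r^2)^2$.
The proof in Ref.~\cite{Tal76} also covers levels at which $\nabla\phi$ vanishes.
Talenti's comparison was used earlier to study the stability of the Coulomb energy itself~\cite{BurCha14}.

For a normalized spherical function $\psi$, let $T[\psi]$ be its kinetic energy and $N(r)$ its enclosed probability. We define
\begin{equation}
F[\psi,Q]=T[\psi]-\gamma\int_0^\infty\left(NQ-\frac{\kappa}{2}Q^2\right)\frac{dr}{r^2}.
\label{F}
\end{equation}
This is the left side of \eref{goal} for the field of $Q$, as one sees by changing the order of integration in the potential energy.
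By \eref{rearr}, the left side of \eref{goal} for the original $\psi$ and $\rho$ is at least $F[\psi_1,Q]$, where $\psi_1=|\psi|^\#$.
It remains to show that
\begin{equation}
F[\psi_1,Q]\geq E_0+\kappa\gamma D_*
\label{goal2}
\end{equation}
for every nonincreasing $\psi_1$ and every $Q$ obeying \eref{talenti}.

% --------------------------------
\subsection{Solution of the spherical problem}
% --------------------------------
We need a comparison of Sturm's type.
Consider two bounded fields with bounded functions $Q_a\geq Q_b$ and attractive Coulomb tails.
Each has a positive spherical ground state, and we claim that
\begin{equation}
N_a(r)\geq N_b(r)\quad\mbox{for all }r .
\label{sturm}
\end{equation}
Let $u=r\psi$, and let $V$ be the potential energy.
The Wronskian $\mathcal W=u_a'u_b-u_au_b'$ vanishes at $r=0$ and at infinity, and
\[
\mathcal W'=2M\left(V_a-V_b-E_a+E_b\right)u_au_b .
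\]
The difference $V_a-V_b$ is nondecreasing, because its derivative is $\gamma(Q_a-Q_b)/r^2$.
So $\mathcal W'$ can change sign only once, from negative to positive, and $\mathcal W\leq0$.
The ratio $u_a/u_b$ is thus nonincreasing.
Since both states are normalized, \eref{sturm} follows.

Now we minimize $F$ alternately in its two arguments.
For a given $\psi_k$, the integrand of \eref{F} is quadratic in $Q$, and the minimum under the constraint (\ref{talenti}) is at
\begin{equation}
Q_k=\min\left(Q_*,\,N_k/\kappa\right).
\label{iter}
\end{equation}
We take $\psi_{k+1}$ to be the ground state in the field of $Q_k$. Then
\begin{equation}
F[\psi_1,Q]\geq F[\psi_1,Q_1]\geq F[\psi_2,Q_2]\geq\dots
\label{chain}
\end{equation}
The functional is not convex, so we must show that this sequence cannot stop at a different minimum.
We shall prove that there is $\lambda_1\geq1$ such that, for all $k$ and $r$,
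\begin{equation}
\lambda_k\,Q_k(\lambda_kr)\geq Q_*(r),\qquad \lambda_{k+1}=\lambda_k^{3/4}.
\label{ind}
\end{equation}

As $\psi_1$ is nonincreasing, $N_1$ is bounded below by a positive multiple of $\min(r^3/R^3,1)$, and so is $Q_1$.
Thus \eref{ind} holds for $k=1$ if $\lambda_1$ is large enough.

Suppose that it holds for some $k$, and put $\lambda=\lambda_k$.
By a change of scale, $\lambda^{3/2}\psi_{k+1}(\lambda r)$ is the ground state in the field of $\lambda Q_k(\lambda r)$, with the same $M$ and $\gamma$.
This field is at least as strong as the field of $Q_*$.
Equations~(\ref{sturm}) and (\ref{kappa}) then give
\[
N_{k+1}(\lambda r)\geq N_0(r)\geq\kappa\,Q_*(r).
\]
We also have $Q_*(\lambda r)\geq Q_*(r)$, so \eref{iter} yields
\[
Q_{k+1}(\lambda r)\geq Q_*(r).
\]
A factor $\lambda$ has been gained in comparison with \eref{ind}.
We replace $r$ by $\lambda^{-1/4}r$ and use the fact that $Q_*/r^3$ is nonincreasing:
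\[
Q_{k+1}(\lambda^{3/4}r)\geq Q_*(\lambda^{-1/4}r)\geq\lambda^{-3/4}Q_*(r).
\]
This is \eref{ind} for $k+1$.

Finally, $Q_k\leq Q_*$ and the variational principle give
\[
T[\psi_k]-\gamma\int_0^\infty N_kQ_k\,\frac{dr}{r^2}\geq E_0 ,
\]
while \eref{ind} gives $\frac12\int Q_k^2\,r^{-2}dr\geq\lambda_k^{-3}D_*$. Hence
\[
F[\psi_k,Q_k]\geq E_0+\kappa\gamma\lambda_k^{-3}D_* .
\]
Since $\lambda_k\to1$, \eref{chain} implies \eref{goal2}.
The lower bound in \eref{main} is proved.

% --------------------------------
\subsection{Upper bound and optimal constant}
% --------------------------------
Let $Q_{\bf y}(r)$ be the integral of $\rho$ over the ball of radius $r$ centered at ${\bf y}$.
Then $Q_{\bf y}\leq Q_*$ and $\phi({\bf y})=\int Q_{\bf y}\,r^{-2}dr$.
For the trial function $\psi_0({\bf r}-{\bf y})$ we obtain
\begin{eqnarray}
\delta E\leq\langle h\rangle-E_0&=&\gamma\int_0^\infty N_0\,(Q_*-Q_{\bf y})\,\frac{dr}{r^2}\nonumber\\
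&\leq&\gamma\left[\phi_*(0)-\phi({\bf y})\right].
\label{trial}
\end{eqnarray}
Choosing ${\bf y}$ at the maximum of $\phi$ gives the upper bound in \eref{main}.

To see that $\kappa$ is optimal, take $\kappa'>\kappa$ and put $Q=\min(Q_*,N_0/\kappa')$.
This is a nondecreasing concave function of the volume $4\pi r^3/3$.
It therefore describes a spherical nonincreasing density, which is admissible.
By \eref{kappa} it differs from $Q_*$ on some interval.
With $\kappa'$ in place of $\kappa$ in \eref{F}, we have
\[
F[\psi_0,Q]<F[\psi_0,Q_*]=E_0+\kappa'\gamma D_* .
\]
So the inequality fails for $\kappa'$.

For a uniform nucleus the constant $w$ is optimal even among smooth, nearly spherical shapes.
Let the surface be $r=R(1+\zeta)$, where $\zeta$ is a small spherical harmonic of order $l\geq2$ plus the constant that conserves the volume.
To second order the angular averages satisfy $\overline\zeta=-\overline{\zeta^2}$, and~\cite{BohWhe39}
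\[
\delta E_C=\frac{3Z^2\alpha}{R}\,\frac{l-1}{2l+1}\,\overline{\zeta^2},\qquad
\phi(0)=\frac{3}{2R}\left(1-\overline{\zeta^2}\right).
\]
For ${\bf y}=0$ the integrand in \eref{trial} is confined to a thin shell, where $N_0\to w$.
As the amplitude tends to zero we find
\begin{equation}
\limsup\frac{\delta E}{\delta E_C}\leq\frac{qw}{Z}\,\frac{2l+1}{2(l-1)} .
\end{equation}
The right side tends to $qw/Z$ for large $l$.
Since $w<1$, the classical inequality of Refs.~\cite{LuOtt15,DHL26} is indeed violated at every finite mass.

% --------------------------------
\subsection{Ellipsoid}
% --------------------------------
In the rest of this section the nucleus is uniformly charged.
The potential of an ellipsoid with semiaxes $a_i$, where $a_1a_2a_3=R^3$, is~\cite{Cha69}
\begin{equation}
\phi=\frac34\int_{s_0}^\infty\left(1-\sum_i\frac{r_i^2}{a_i^2+s}\right)\frac{ds}{\prod_i(a_i^2+s)^{1/2}} .
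\label{ell}
\end{equation}
Here $s_0=0$ inside, while outside $s_0>0$ is the zero of the bracket.
Inside, the function $W=\gamma[\phi(0)-\phi]$ is an oscillator potential,
\begin{equation}
v=\frac M2\sum_i\omega_i^2r_i^2,\quad \omega_i=\omega\sqrt{k_i},\quad \omega^2=\frac{\gamma}{MR^3}.
\end{equation}
The $k_i$ are three times the depolarization factors, and $\sum k_i=3$.
Every ellipsoid obeys the classical relation $D=\frac25\phi(0)$~\cite{Cha69}, so that
\begin{equation}
\gamma\left[\phi_*(0)-\phi(0)\right]=\frac{5q}{2Z}\,\delta E_C .
\label{fivehalf}
\end{equation}

Let $E_z=\frac12\sum\omega_i$, and let $\omega_\pm$ be the largest and the smallest frequency.
Let $b=\frac M2\min_i\omega_i^2a_i^2$ be the least value of $v$ on the surface.
We shall show that, for $b>E_z$,
\begin{equation}
-\Delta(b)\leq E[\rho]+\gamma\phi(0)-E_z\leq0 ,
\label{Eell}
\end{equation}
where
\begin{equation}
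\Delta(\beta)=\frac{\omega_+\omega_-}{\beta-E_z}\exp\left(\frac{E_z}{\omega_-}-\frac{\beta}{\omega_+}-2\right).
\label{Delta}
\end{equation}

The bracket in \eref{ell} is negative for $s<s_0$.
Hence $W\leq v$ everywhere, which proves the upper bound, without any condition on $b$.
Outside the nucleus $W\geq b$, by the maximum principle for the harmonic function $\phi$.
For $E_z<\beta\leq b$ we therefore have
\begin{equation}
W\geq\min(v,\beta)+(b-\beta)\,\theta_{\rm out},
\label{Wlow}
\end{equation}
where $\theta_{\rm out}$ equals one outside the nucleus and zero inside.

Consider the operator
\[
L=-\frac{\nabla^2}{2M}+\min(v,\beta)-E_z+\Delta(\beta).
\]
It is nonnegative if $Lf\geq0$ for some positive function $f$~\cite{Bar37}, because
\[
\langle\psi|L|\psi\rangle=\int\frac{f^2}{2M}\left|\nabla\frac{\psi}{f}\right|^2+\int\frac{Lf}{f}\,|\psi|^2 .
\]
We take $f=g+C$, where $g=\exp(-\frac M2\sum\omega_ir_i^2)$ and
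\[
C=\frac{\omega_+}{\beta-E_z}\,e^{-1-\beta/\omega_+}.
\]
Note that $e^{-v/\omega_-}\leq g\leq e^{-v/\omega_+}$. Where $v>\beta$,
\[
Lf\geq C(\beta-E_z)-(v-\beta)e^{-v/\omega_+}\geq0 ,
\]
since the last product is largest at $v=\beta+\omega_+$. Where $v\leq\beta$,
\[
Lf\geq\Delta(\beta)\,e^{-v/\omega_-}-C(E_z-v)\geq0 ,
\]
since $(E_z-v)e^{v/\omega_-}\leq\omega_-e^{E_z/\omega_--1}$.
Thus $L\geq0$, and \eref{Wlow} with $\beta=b$ completes the proof of \eref{Eell}.

For the sphere $b=\gamma/2R$ and $E_z=3\omega/2$.
Averaging over $\psi_0$ and using \eref{Wlow}, $L\geq0$, and the upper bound in \eref{Eell}, we get $(b-\beta)(1-w)\leq\Delta(\beta)$.
If $b>5\omega/2$, the choice $\beta=b-\omega$ gives
\begin{equation}
1-w\leq\frac{\omega}{b-5\omega/2}\,\exp\left(\frac12-\frac b\omega\right).
\label{wbound}
\end{equation}

Combining Eqs.~(\ref{main}), (\ref{fivehalf}), and (\ref{Eell}), we find for an ellipsoid
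\begin{equation}
0\leq\frac{5q}{2Z}\,\delta E_C-\delta E\leq\frac{3\omega}{2}-E_z+\Delta(b).
\label{dEell}
\end{equation}
The left inequality holds for every mass.
For an arbitrary shape, \eref{main}, the bound $E_0\leq-\gamma\phi_*(0)+3\omega/2$, and positivity of the kinetic energy give
\begin{equation}
0\leq E[\rho]+\gamma\max\phi\leq\frac{3\omega}{2}.
\label{anyshape}
\end{equation}
When $M\to\infty$ we have $\omega\to0$ and $w\to1$, and \eref{main} reduces to the classical inequality.

%================================================================
\section{Tunneling probability}
\label{sec_TP}
%================================================================
Let the shape be described by any set of collective coordinates $\xi$ with admissible densities $\rho_\xi$.
We take the Hamiltonian
\begin{equation}
H=T_\xi+U(\xi)+h_\xi ,
\end{equation}
where the position of the particle is measured from the center of mass of the nucleus.
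The collective kinetic energy $T_\xi$ and the deformation energy $U$ are those of the bare nucleus.
The inertia tensor is arbitrary, and $U$ may contain shell corrections.
We first assume that the metastable state is spherical, with $U=0$.

% --------------------------------
\subsection{Action of a fission path}
% --------------------------------
In the imaginary-time path integral, a history $\xi(\tau)$ of the bare nucleus has the weight $e^{-\mathcal A[\xi]}$, where $\mathcal A$ is the time integral of the kinetic energy plus $U$.
The particle multiplies this weight by
\begin{equation}
e^{-I[\xi]}=\langle\psi_0|\,{\rm T}\exp\left[-\int(h_{\xi(\tau)}-E_0)\,d\tau\right]|\psi_0\rangle .
\label{I}
\end{equation}
This expression is exact however fast the shape changes.
Let us show that
\begin{equation}
\frac{\kappa q}{Z}\int\delta E_C\,d\tau\leq I[\xi]\leq\gamma\int\left[\phi_*(0)-\phi_\xi(0)\right]d\tau .
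\label{Ibound}
\end{equation}

The time-ordered exponential is a limit of products of the operators $\exp[-(h_\xi-E_0)\,d\tau]$, each of norm $\exp(-\delta E\,d\tau)$.
Therefore $I\geq\int\delta E\,d\tau$, and the lower bound follows from \eref{main}.

For the upper bound we use Feynman's variational argument~\cite{Fey55}.
By the Feynman--Kac formula, \eref{I} is the average of $\exp[-\gamma\int(\phi_*-\phi_\xi)\,d\tau]$ over the paths of the particle in the spherical nucleus.
These paths have the distribution $\psi_0^2$ at each time.
Jensen's inequality gives $I\leq\int\langle\psi_0|h_\xi-E_0|\psi_0\rangle\,d\tau$, and \eref{trial} with ${\bf y}=0$ completes the proof.

Every history thus has at least the action that it would have for a bare nucleus with the deformation energy
\begin{equation}
U_{\rm eff}=U+\frac{\kappa q}{Z}\,\delta E_C .
\label{Ueff}
\end{equation}

When the shape motion is semiclassical, the tunneling probability is $P\propto e^{-S}$, where $S$ is the action of the bounce~\cite{Col77}.
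We define this saddle value by a minimax.
One takes the largest action in a continuous family of histories joining the static one to a history of negative action, and minimizes over the families.
By \eref{Ibound}, a family allowed for $\mathcal A+I$ is also allowed for the bare nucleus with $U_{\rm eff}$, and there its largest action is no greater.
Hence
\begin{equation}
S_{N\chi}\geq S[U_{\rm eff}].
\label{S}
\end{equation}
The barrier height $B$ is the smallest value, over all paths to scission, of the maximum of the energy along the path.
Equation~(\ref{main}) gives directly $B_{N\chi}\geq B[U_{\rm eff}]$.

For a history consisting of ellipsoids, Eqs.~(\ref{fivehalf}), (\ref{dEell}), and (\ref{Ibound}) give more:
\begin{equation}
0\leq\frac{5q}{2Z}\int\delta E_C\,d\tau-I\leq\int\left[\frac{3\omega}{2}-E_z+\Delta(b)\right]d\tau .
\label{Iell}
\end{equation}
The right side bounds the whole nonadiabatic correction.

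% --------------------------------
\subsection{Liquid drop}
% --------------------------------
In the liquid drop model~\cite{BohWhe39},
\begin{equation}
U=E_S^0\left[(B_S-1)+2x\,(B_C-1)\right].
\end{equation}
Here $B_S$ and $B_C$ are the surface and Coulomb energies divided by their spherical values $E_S^0$ and $E_C^0$, and $x=E_C^0/2E_S^0$ is the fissility.
Equation~(\ref{Ueff}) has the same form with a smaller $x$.
For the same surface energy and inertia, and with all shapes allowed,
\begin{equation}
B_{N\chi}(x)\geq B(x_{\rm eff}),\qquad S_{N\chi}(x)\geq S(x_{\rm eff}),
\label{LDM}
\end{equation}
where
\begin{equation}
x_{\rm eff}=x\left(1-\frac{qw}{Z}\right).
\label{xeff}
\end{equation}

Theorems on the bare drop now carry over to the bound state.
For $x<1$ the bare sphere is a strict local minimum among all shapes of the same volume, with an energy that grows at least as the square of the displaced volume~\cite{BonCri14}.
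So $N\chi^-$ has a positive barrier in the entire space of shapes whenever $x_{\rm eff}<1$.
The bare sphere is the absolute minimum for $x\leq x_*$, where $x_*=(2-2^{2/3})/(2^{5/3}-2)\approx0.351$~\cite{ChoGia26}.
So the spherical bound state is the absolute minimum whenever $x_{\rm eff}\leq x_*$.
In the other direction, the left inequality in \eref{dEell} shows that the sphere is unstable against ellipsoidal deformations if $x(1-5q/2Z)>1$.

% --------------------------------
\subsection{Deformed ground state}
% --------------------------------
Real actinides are deformed in the ground state.
The parabolic barrier model of Refs.~\cite{DzuFla08,FMP} keeps the shapes at the minimum and the maximum of $U$ fixed, and gives
\begin{equation}
\frac{P}{P_0}=\exp\left(-\frac{2\pi\,\delta B}{\omega_B}\right),\quad \delta B=\delta E^{\rm max}-\delta E^{\rm min}.
\label{P}
\end{equation}
Here $P_0$ refers to the bare nucleus and $\omega_B$ is the barrier frequency.
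If the ground state is an ellipsoid, Eqs.~(\ref{main}) and (\ref{dEell}) give, for any shape at the maximum,
\begin{equation}
\delta B\geq\frac qZ\left(w\,\delta E_C^{\rm max}-\frac52\,\delta E_C^{\rm min}\right).
\label{dB}
\end{equation}

If both shapes are ellipsoids, $\delta B$ follows from \eref{Eell}.
For a prolate spheroid of eccentricity $\varepsilon$, with $K={\rm artanh}(\varepsilon)/\varepsilon$,
\begin{equation}
B_C=K(1-\varepsilon^2)^{1/3},\qquad k_3=\frac{3(1-\varepsilon^2)(K-1)}{\varepsilon^2},
\end{equation}
and $k_1=k_2=(3-k_3)/2$.
We use the deformation parameter $\eta$ of Ref.~\cite{FMP}, for which the ratio of the axes is $(3-2\eta)/(3+\eta)$.
For $\eta=0.2$, $0.4$, and $0.8$ we obtain
\begin{eqnarray*}
1-B_C&=&0.00384,\quad 0.01682,\quad 0.08462,\\
3/2-E_z/\omega&=&0.0025,\quad 0.0107,\quad 0.0495 .
\end{eqnarray*}

%================================================================
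\section{Results and discussion}
\label{sec_RD}
%================================================================
The tables are obtained by substitution in the formulas above.
As in Ref.~\cite{FMP}, we take $q=1$, $R=1.2A^{1/3}$~fm, and $M=Am_p$.

\tref{Tab:BE} shows that the oscillator formula for the sphere is practically exact within the model from argon onward.
It can only underestimate the binding.
The values of Ref.~\cite{FMP} exceed those of Ref.~\cite{PosRit08} by up to $0.5$~MeV, and this was attributed to the neglected potential outside the nucleus.
By \eref{Eell} that correction has the opposite sign, so the difference must come from the nuclear parameters.
The table also shows that one may put $w=1$ in \eref{xeff} for heavy nuclei.

\begin{table}[t]
\caption{Spherical nuclei. The true binding energy exceeds $E_{\rm osc}=3\gamma/2R-3\omega/2$ by at most $\Delta$. The last column is the bound (\ref{wbound}). Energies are in MeV. The bounds are rounded upward, and $y[n]$ stands for $y\times10^n$.}
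\label{Tab:BE}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Nucleus & $\omega$ & $E_{\rm osc}$ & $\Delta$ & $1-w$\\
\hline
$^{16}$O   & 1.04 & 4.2  & 0.31     & \\
$^{40}$Ar  & 0.62 & 8.5  & 7[$-4$]  & 5[$-3$]\\
$^{74}$Ge  & 0.45 & 13.0 & 2[$-6$]  & 9[$-6$]\\
$^{132}$Xe & 0.33 & 18.6 & 5[$-11$] & 4[$-10$]\\
$^{232}$Th & 0.24 & 26.0 & 1[$-18$] & 1[$-17$]
\end{tabular}
\end{ruledtabular}
\end{table}

For thorium at the three deformations listed above, $3\omega/2-E_z$ is $0.5$--$0.6\%$ of $5\,\delta E_C/2Z$, and $\Delta(b)<10^{-10}$~MeV.
Equation~(\ref{Iell}) then fixes the contribution of the particle to the action to better than $1\%$ at these shapes, although its motion is not adiabatic.
For any other shape, \eref{anyshape} determines the binding energy to within $0.37$~MeV.

The barrier shifts are listed in \tref{Tab:P}.
For spheroids with $\eta=0.4$ we confirm the estimates of Ref.~\cite{FMP}.
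In the light actinides the last maximum lies near $\eta=0.8$~\cite{FMP,LeaMol75}, where the effect is much larger.
In the model (\ref{P}), the suppression at this maximum exceeds four orders of magnitude for \emph{every} shape with the same or a lower Coulomb energy.

\begin{table}[t]
\caption{The barrier shift $\delta B$ (in MeV) and the ratio $P/P_0$ for $\omega_B=0.5$~MeV. The ground state is a spheroid with $\eta=0.2$. The maximum is either a spheroid with the given $\eta$, or any shape whose Coulomb energy is not higher than that of this spheroid [\eref{dB}].}
\label{Tab:P}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & & \multicolumn{2}{c}{Spheroid} & \multicolumn{2}{c}{Any shape}\\
Nucleus & $\eta$ & $\delta B$ & $P/P_0$ & $\delta B\geq$ & $P/P_0\leq$\\
\hline
$^{232}$Th & 0.4 & 0.340 & 1.4[$-2$] & 0.076 & 0.39\\
$^{269}$Ds & 0.4 & 0.396 & 6.9[$-3$] & 0.088 & 0.33\\
$^{232}$Th & 0.8 & 2.12  & 3[$-12$]  & 0.79  & 5[$-5$]\\
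$^{236}$U  & 0.8 & 2.15  & 2[$-12$]  & 0.80  & 5[$-5$]
\end{tabular}
\end{ruledtabular}
\end{table}

Equation~(\ref{LDM}) refers to the whole barrier rather than to its top, and its size can be illustrated by a rough estimate.
Near $x=1$ the barrier is a cubic function of the quadrupole deformation~\cite{BohWhe39}, so that $S\propto(1-x)^{5/2}$.
For $^{238}$U we take $x\approx0.71$ and $S\approx100$, which corresponds to a fission half-life of order $10^{16}$~years.
The reduction of $x$ in \eref{xeff} then increases $S$ by about $7$, or the half-life by three orders of magnitude.
The coefficient $5/2$, which applies to quadrupole shapes, gives about $18$, or seven to eight orders.
These two numbers are not bounds, since they ignore shell effects and extrapolate from $x=1$.

Our derivation treats the particle nonrelativistically and includes only its Coulomb interaction.
It neglects any compression of the nucleus by the particle, and any change of the collective inertia or of the shell corrections.
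Equation~(\ref{S}) compares tunneling exponents and says nothing about the prefactors.
The constant $\kappa$ is optimal over all shapes, but on the actual fission path the ratio $\delta E/\delta E_C$ may be larger, as it is for ellipsoids.

In summary, we have found the best constant in the inequality between the loss of binding of a charged particle and the loss of Coulomb energy of a deformed nucleus.
The result holds for all shapes, all particle masses, and all nonincreasing charge profiles, and it extends to the action of every fission path.
The stabilization predicted in Ref.~\cite{FMP} therefore cannot be removed by a change of path or by nonadiabatic motion of the particle.
For a heavy liquid drop it is at least as strong as the replacement of $Z^2$ by $Z(Z-q)$ in the Coulomb energy, up to the exponentially small correction (\ref{wbound}).

\begin{thebibliography}{99}
\bibitem{CahGla81} R. N. Cahn and S. L. Glashow, Science {\bf 213}, 607 (1981).
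\bibitem{PosRit08} M. Pospelov and A. Ritz, Phys. Rev. D {\bf 78}, 055003 (2008).
\bibitem{Kus17} M. Kusakabe {\it et al.}, arXiv:1706.03143.
\bibitem{FMP} V. V. Flambaum, G. McManus, and S. G. Porsev, arXiv:1008.3425.
\bibitem{Whe49} J. A. Wheeler, Rev. Mod. Phys. {\bf 21}, 133 (1949).
\bibitem{ZarNov61} D. F. Zaretski and V. M. Novikov, Nucl. Phys. {\bf 28}, 177 (1961).
\bibitem{LeaMol75} G. Leander and P. M\"oller, Phys. Lett. B {\bf 57}, 245 (1975).
\bibitem{Han92} H. H\"anscheid {\it et al.}, Z. Phys. A {\bf 342}, 111 (1992).
\bibitem{DzuFla08} V. A. Dzuba and V. V. Flambaum, EPL {\bf 84}, 22001 (2008).
\bibitem{Gan19} V. A. Gani, M. Yu. Khlopov, and D. N. Voskresensky, arXiv:1808.06816.
\bibitem{LuOtt15} J. Lu and F. Otto, arXiv:1508.07172.
\bibitem{DHL26} K. Deng, M. Hu, and S. Luo, arXiv:2612.39197.
\bibitem{LieLos01} E. H. Lieb and M. Loss, {\it Analysis}, 2nd ed. (AMS, Providence, 2001), Chaps. 3 and 7.
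\bibitem{Tal76} G. Talenti, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 3}, 697 (1976).
\bibitem{BurCha14} A. Burchard and G. R. Chambers, arXiv:1407.1918.
\bibitem{BohWhe39} N. Bohr and J. A. Wheeler, Phys. Rev. {\bf 56}, 426 (1939).
\bibitem{Cha69} S. Chandrasekhar, {\it Ellipsoidal Figures of Equilibrium} (Yale University Press, New Haven, 1969), Chap. 3.
\bibitem{Bar37} J. Barta, C. R. Acad. Sci. Paris {\bf 204}, 472 (1937).
\bibitem{Fey55} R. P. Feynman, Phys. Rev. {\bf 97}, 660 (1955).
\bibitem{Col77} S. Coleman, Phys. Rev. D {\bf 15}, 2929 (1977).
\bibitem{BonCri14} M. Bonacini and R. Cristoferi, SIAM J. Math. Anal. {\bf 46}, 2310 (2014).
\bibitem{ChoGia26} O. Chodosh and M. Gianocca, arXiv:2608.11517.
\end{thebibliography}

\end{document}
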